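\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\Gr}{\mathcal{G}_r}
\newcommand{\Rad}{\mathbf{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\sffamily #1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf (Meta) Kernelization from Euler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bodlaender, Fomin, Lokshtanov, Penninkx, Saurabh, and Thilikos proved two meta-theorems for graphs of bounded genus: coverable CMSO problems have polynomial kernels, and quasi-coverable problems of finite integer index have linear kernels. We give a short proof of both. The dual of a breadth-first search forest yields a decomposition with bags of constant size, indexed by a graph that is a tree plus $O(k)$ edges. Merging neighbouring bags of this decomposition produces the kernel. The combinatorial argument rests on Euler's formula and needs no grid theorem, bramble, or separator theorem.
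\end{abstract}

\section{Introduction}

A kernelization shrinks an instance, in polynomial time, to an equivalent one whose size is bounded in terms of the parameter. The linear kernel for planar \textsc{Dominating Set}~\cite{AFN} was followed by many others, each with its own reduction rules. Bodlaender et al.~\cite{meta} explained these results by general theorems. The purpose of this paper is to simplify the proofs of those theorems.

\head{Earlier proofs.}
The known proofs cut the graph into $O(k)$ \emph{protrusions}, that is, subgraphs of constant treewidth with a constant-size boundary, and shrink each of them. The main difficulty is to show that such a cutting exists. In~\cite{meta} this is done first for coverable problems. The quasi-coverable case is then reduced to that one by means of homotopy classes of paths, minimal separators in triangulations, and brambles.

The simplest alternative we know is due to Fomin, Lokshtanov, Saurabh, and Thilikos~\cite{FLST}. It starts from the linear grid minor and grid contraction theorems~\cite{DH,FGT}. One recursion on balanced separators gives a treewidth modulator of size $O(k)$, and a second turns the modulator into protrusions. Kim et al.~\cite{Kim} and Bertram et al.~\cite{BHJK} give other arguments for the second step, taking the existence of the modulator as a hypothesis. These three papers reach graph classes beyond bounded genus, which we do not attempt.

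\head{Coverable and quasi-coverable problems.}
Let $\Gr$ be the class of graphs embeddable in a surface of Euler genus at most $r$. In an embedded graph $G$, the \emph{radial distance} between two vertices is their distance in the vertex--face incidence graph. We write $\Rad^r_G(S)$ for the set of vertices at radial distance at most $r$ from $S$. Call $G$ \emph{$(r,k)$-quasi-covered} if it has an embedding in a surface of Euler genus at most $r$ and a set $S\subseteq V(G)$ with
\[
|S|\le rk \qquad\text{and}\qquad \tw\bigl(G\setminus \Rad^r_G(S)\bigr)\le r.
\]
Call it \emph{$(r,k)$-covered} if this can be achieved with $\Rad^r_G(S)=V(G)$.

A problem is \emph{$r$-(quasi-)coverable} if, among its instances with graph $G\in\Gr$ and parameter $k\ge0$, either every YES-instance or every NO-instance has $G$ $(r,k)$-(quasi-)covered. We speak of the \emph{YES side} and the \emph{NO side}. The hypothesis concerns only $\Gr$, and our kernels take their input graphs from $\Gr$. On the YES side, \cite{meta} also assumes that there is no YES-instance outside $\Gr$. All other inputs can then be rejected by a genus test.

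\head{CMSO problems.}
Let $\psi(S)$ be a formula of counting monadic second-order logic (CMSO) with a free vertex set variable. The \emph{min-}, \emph{eq-}, and \emph{max-CMSO problems} defined by $\psi$ ask, given $(G,k)$, for a set $S$ with $G\models\psi(S)$ and $|S|\le k$, $|S|=k$, and $|S|\ge k$, respectively. The \emph{annotated version} $\Pi^\alpha$ of such a problem $\Pi$ has instances $(G,Y,k)$ with $Y\subseteq V(G)$. For min and eq it also requires $S\subseteq Y$. For max it requires $|S\cap Y|\ge k$ in place of $|S|\ge k$.

\head{The theorems.}
We prove Theorems 1.1--1.3 of~\cite{meta} in the following form. The first two are stated there for coverable problems; the weaker hypothesis costs us nothing.

\begin{theorem}\label{thm:ann}
Let $\Pi$ be a min- or max-CMSO (respectively, eq-CMSO) problem. If $\Pi^\alpha$ is $r$-quasi-coverable, and in particular if $\Pi$ is $r$-quasi-coverable on the YES side, then $\Pi^\alpha$ admits a quadratic (respectively, cubic) kernel. If $\Pi$ is $r$-quasi-coverable on the NO side, the same holds for inputs with $Y=V(G)$.
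\end{theorem}

\begin{theorem}\label{thm:np}
If $\Pi$ is an $\mathsf{NP}$-hard $r$-quasi-coverable min-, eq-, or max-CMSO problem and $\Pi^\alpha\in\mathsf{NP}$, then $\Pi$ admits a polynomial kernel.
\end{theorem}

\begin{theorem}\label{thm:fii}
Every $r$-quasi-coverable parameterized graph problem with finite integer index admits a linear kernel.
\end{theorem}

\begin{remark}
Read literally, Theorem 1.1 of~\cite{meta} allows an arbitrary $Y$ on the NO side too. We do not prove this, because it is false unless $\mathsf{P}=\mathsf{NP}$. Take the max-CMSO problem defined by ``$S$ is independent or $G$ is $3$-colourable''. In a NO-instance, a maximal independent set is a dominating set of size less than $k$, so the problem is $2$-coverable. Now let $Y$ consist of the two ends of an edge. Then $(G,Y,2)$ is a YES-instance exactly when $G$ is $3$-colourable. This is $\mathsf{NP}$-hard for planar $G$~\cite{GJS}, and a kernel would decide it in polynomial time.
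\end{remark}

\head{The method and its sources.}
We use tree decompositions in which the tree may have $m$ extra edges. These are graph-decompositions in the sense of~\cite{DK,DJKK}. To build one, we triangulate only the part of the surface close to $S$ and grow a breadth-first search forest there. Every face of the triangulated part holds a graph of bounded treewidth, including the faces that hold the uncovered part of $G$. We link tree decompositions of these graphs across the non-forest edges. Euler's formula gives $m=O(k)$.

Filling the nodes of a dual tree with root paths is the classical way to bound treewidth by radius~\cite{RS,Epp}. The dual of a shortest-path forest, pruned to a cubic graph, is the Voronoi diagram of Marx and Pilipczuk~\cite{MP}. A breadth-first search forest and Euler's formula also appear in the coverable case of~\cite{meta}. What we add is that a whole tree decomposition can take the place of a dual node. This handles the quasi-coverable case directly, with no reduction to the coverable one.

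The logical and algebraic ingredients are streamlined versions of known ones. Finite integer index comes from~\cite{BF}. The choice of representatives and the reduction of the annotated set follow~\cite{meta}, and bottom-up table lookup is used in~\cite{Gaj}. As in~\cite{KST}, we compute one decomposition at the start from an approximate modulator. We find that modulator by local search, which was analysed for feedback vertex sets in~\cite{LZ}.

\medskip
Sections~\ref{sec:def} and~\ref{sec:cour} contain the definitions and the logic we need. Section~\ref{sec:der} derives the theorems from three lemmas, which are proved in Sections~\ref{sec:red} and~\ref{sec:comb}.

\section{Definitions and Notation}\label{sec:def}

\subsection{Preliminaries}

A \emph{problem} is an isomorphism-invariant set of triples $(G,Y,k)$ with $Y\subseteq V(G)$ and $k\in\mathbb Z$. As in~\cite{meta}, all instances with $k<0$ have the same answer. An ordinary graph problem is one that ignores $Y$, and for it we take $Y=\emptyset$. A \emph{kernel of size $f$} is a polynomial-time algorithm that maps each instance with $k\ge0$ to an equivalent one with non-negative parameter, in which the parameter and the numbers of vertices and edges are at most $f(k)$. We write $O(x)$ for $O(x+1)$. Hidden constants depend only on the problem and on quantities declared fixed.

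We take three standard algorithms from the literature.

\begin{proposition}\label{prop:alg}
For fixed $r$, $t$, and a fixed CMSO formula $\theta$, the following can be done in polynomial time.
\begin{itemize}
\item[(a)] Embed a given graph in a surface of Euler genus at most $r$, or conclude that this is impossible~{\rm\cite{Mohar}}.
\item[(b)] Find a tree decomposition of width at most $t$ of a given graph, or conclude that there is none~{\rm\cite{Bod}}.
\item[(c)] Given a graph $G$ of treewidth at most $t$, vertex sets $U,U'$, and an integer $i$, find a vertex set $T$ with $|T|=i$ and $G\models\theta(T,U,U')$, or conclude that there is none~{\rm\cite{ALS,BPT}}.
\end{itemize}
\end{proposition}

The \emph{cycle rank} of a connected multigraph $D$ is $|E(D)|-|V(D)|+1$. It does not change when a non-loop edge is contracted.

\begin{definition}[Decomposition]
A \emph{$(w,m)$-decomposition} of $G$ is a connected multigraph $D$ of cycle rank at most $m$, with a \emph{bag} $\beta(x)\subseteq V(G)$ of size at most $w$ at each node $x$, such that
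\begin{itemize}
\item the two ends of each edge of $G$ lie in a common bag, and
\item for each $v\in V(G)$, the subgraph $D_v$ of $D$ induced by $\{x: v\in\beta(x)\}$ is non-empty and connected.
\end{itemize}
\end{definition}

A $(w,0)$-decomposition is a tree decomposition of width less than $w$.

\subsection{Boundaried graphs and finite integer index}

A \emph{boundaried graph} is a graph in which some vertices, its \emph{boundary}, carry distinct integer labels. The graph $H\oplus F$ is obtained from the disjoint union of $H$ and $F$ by identifying vertices with equal labels and merging parallel edges. We regard $H$ and $F$ as subgraphs of $H\oplus F$.

\begin{definition}[Finite integer index]
For a problem $\Pi$ and boundaried graphs $H,H'$ with the same label set, write $H\equiv_\Pi H'$ if there is an integer $d$ such that
\begin{equation}\label{eq:fii}
(H\oplus F,Y,k)\in\Pi\iff(H'\oplus F,Y,k-d)\in\Pi
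\end{equation}
for all boundaried graphs $F$, all $Y\subseteq V(F)$, and all $k\in\mathbb Z$. The problem has \emph{finite integer index} (FII) if $\equiv_\Pi$ has finitely many classes for each finite label set.
\end{definition}

For ordinary problems this is the definition used in~\cite{meta}.

\begin{lemma}\label{lem:rep}
Every class of $\equiv_\Pi$ has a member $H'$, its \emph{representative}, such that each member $H$ satisfies~\eqref{eq:fii} with some $d\ge0$.
\end{lemma}

\begin{proof}
Call an instance \emph{exceptional} if its answer differs from that of the instances with negative parameter. If no instance $(H'\oplus F,Y,k)$ with $H'$ in the class and $Y\subseteq V(F)$ is exceptional, take any member and $d=0$. Otherwise choose such an exceptional instance with $k$ minimum, which is possible since $k\ge0$. For any member $H$, the instance $(H\oplus F,Y,k+d)$ is exceptional by~\eqref{eq:fii}. Hence $d\ge0$.
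\end{proof}

\subsection{Counting monadic second-order logic}

We use the usual set-only syntax of CMSO. Variables range over subsets of $V(G)\cup E(G)$, and single elements are encoded as singletons. Formulas are built with $\neg$, $\vee$, and $\exists$ from the atomic formulas
\[
X\subseteq X',\qquad |X|\equiv a \pmod b,\qquad \mathbf{inc}(X,X').
\]
The last one says that some edge in $X$ is incident with some vertex in $X'$.

The three annotated problems can be put in a common form. Let $\varphi=\psi$ for min and eq, and let $\varphi(T)=\exists S\,(T\subseteq S\wedge\psi(S))$ for max. Then for $k\ge0$, the instance $(G,Y,k)$ is a YES-instance of $\Pi^\alpha$ exactly when it has a \emph{solution}, meaning a set
\begin{equation}\label{eq:sol}
T\subseteq Y\quad\text{with}\quad G\models\varphi(T)\quad\text{and}\quad |T|\le k,\ \ |T|=k,\ \text{ or }\ |T|\ge k,\ \text{respectively}.
\end{equation}
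In the max case, $\varphi$ is preserved by passing to subsets.

\section{The finite-state form of Courcelle's Theorem}\label{sec:cour}

The next lemma is classical~\cite{Cou,AF}. For completeness we give a condensed version of the induction in~\cite{meta}.

Let $\varphi$ be a CMSO formula with a tuple of free variables. Consider pairs $(H,\bar X)$, where $H$ is a boundaried graph and $\bar X$ is a matching tuple of subsets of $V(H)\cup E(H)$. For $H$ and $H'$ with the same label set, write $(H,\bar X)\sim_\varphi(H',\bar X')$ if every pair $(F,\bar Z)$ satisfies
\[
H\oplus F\models\varphi(\bar X\cup\bar Z)\iff H'\oplus F\models\varphi(\bar X'\cup\bar Z),
\]
with unions taken coordinatewise.

\begin{lemma}\label{lem:state}
For each finite label set, $\sim_\varphi$ has finitely many classes.
\end{lemma}

\begin{proof}
The only elements that $H$ can share with $F$ are boundary vertices and edges between them. Record which of these elements exist and which sets of $\bar X$ contain them. For an atomic formula, the class of $(H,\bar X)$ is determined by this record together with the following bounded information:
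\begin{itemize}
\item for $X\subseteq X'$, whether the inclusion holds on the other elements of $H$;
\item for $|X|\equiv a\pmod b$, the residue of $|X|$ modulo $b$;
\item for $\mathbf{inc}(X,X')$, whether it holds in $H$, and which boundary vertices are incident with an edge in $X$.
\end{itemize}
Negation does not change the classes. The class for $\varphi\vee\varphi'$ is determined by the classes for $\varphi$ and for $\varphi'$. Finally, every set in $H\oplus F$ is the union of a set in $H$ and a set in $F$. So the class of $(H,\bar X)$ for $\exists X\,\varphi$ is determined by the set of $\sim_\varphi$-classes of the pairs $(H,(\bar X,X))$, as $X$ ranges over the subsets of $V(H)\cup E(H)$.
\end{proof}

\begin{corollary}\label{cor:fii}
Every annotated min-, eq-, or max-CMSO problem has FII.
\end{corollary}

\begin{proof}
Take $\varphi$ as in~\eqref{eq:sol}. If $(H,\emptyset)\sim_\varphi(H',\emptyset)$ and $Y\subseteq V(F)$, then $(H\oplus F,Y,k)$ and $(H'\oplus F,Y,k)$ have the same solutions. So~\eqref{eq:fii} holds with $d=0$.
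\end{proof}

This does not give FII for the unannotated problem, because~\eqref{eq:fii} allows annotated vertices only in $F$.

\section{Derivation of the theorems}\label{sec:der}

The theorems follow from one combinatorial lemma and two reduction rules.

\begin{lemma}[Decomposition]\label{lem:A}
For every fixed $r$ there are a constant $w$ and a polynomial-time algorithm that, given $G\in\Gr$ and $k\ge0$, either finds a $(w,O(k))$-decomposition of $G$ or correctly reports that $G$ is not $(r,k)$-quasi-covered.
\end{lemma}

\begin{lemma}[Reducing the graph]\label{lem:B}
Fix $w$ and a problem with FII. Given an instance $(G,Y,k)$ and a $(w,m)$-decomposition of $G$, one can compute in polynomial time an equivalent instance with $O(m+|Y|)$ vertices and edges and with parameter at most $k$.
\end{lemma}

\begin{lemma}[Reducing the annotated set]\label{lem:C}
Fix $w$ and an annotated CMSO problem. Let $a=1$ for min and max, and $a=2$ for eq. Given an instance $(G,Y,k)$ with $k\ge0$ and a $(w,m)$-decomposition of $G$, one can compute in polynomial time an equivalent instance $(G,Y',k)$ with $|Y'|=O((m+1)(k+1)^a)$.
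\end{lemma}

Whenever the answer becomes known, our kernels output a fixed instance with that answer. This happens in particular if the parameter becomes negative.

\begin{proof}[Proof of Theorem~\ref{thm:fii}]
Run the algorithm of Lemma~\ref{lem:A}. If $G$ is reported not to be quasi-covered, the answer is known: it is NO on the YES side, and YES on the NO side. Otherwise apply Lemma~\ref{lem:B} with $Y=\emptyset$ and $m=O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
If $(G,Y,k)\in\Pi^\alpha$ then $(G,k)\in\Pi$, and the converse holds when $Y=V(G)$. So in each case of the theorem, a negative report from Lemma~\ref{lem:A} determines the answer. Otherwise Lemma~\ref{lem:C} reduces the annotated set to $O(k^{a+1})$ vertices. By Corollary~\ref{cor:fii} we can then apply Lemma~\ref{lem:B}, with the same decomposition, to obtain an instance of size $O(k^{a+1})$.
\end{proof}

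\begin{proof}[Proof of Theorem~\ref{thm:np}]
We argue as in~\cite{meta}. Apply Theorem~\ref{thm:ann} to $(G,V(G),k)$, and then a polynomial-time reduction from $\Pi^\alpha\in\mathsf{NP}$ to the $\mathsf{NP}$-hard problem $\Pi$. This gives an equivalent instance $(G',k')$ with $|V(G')|=k^{O(1)}$. Replacing $k'$ by $\min\{k',|V(G')|+1\}$ does not change the answer.
\end{proof}

\section{Reduction Rules}\label{sec:red}

\subsection{Merging bags into protrusions}

Let $Y\subseteq V(G)$, and consider a family of subgraphs of $G$, called \emph{pieces}, whose union is $G$. For a piece $P$, let $\partial P$ be the set of its vertices that lie in $Y$ or in another piece. The other vertices of $P$ are \emph{interior}. The family is a \emph{$t$-division} of $(G,Y)$ if every piece satisfies $|\partial P|\le t$ and $\tw(P)\le t$.

\begin{lemma}\label{lem:merge}
Given a $(w,m)$-decomposition of $G$ and a set $Y\subseteq V(G)$, one can compute in polynomial time a sequence of $4w$-divisions of $(G,Y)$ with these properties. In the first division, every piece has at most $w$ vertices. Each later one arises from its predecessor by replacing two pieces with their union. The last has at most $2(m+|Y|)+1$ pieces.
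\end{lemma}

\begin{proof}
For each $y\in Y$, add a loop at some node of $D_y$. Then replace each node of degree more than three by a path of nodes with the same bag, distributing its edge ends so that all degrees are at most three. (Loops count twice.) Now $D$ has cycle rank at most $m+|Y|$, and $D_y$ contains a cycle for every $y\in Y$.

Contract non-loop edges one at a time, for as long as this keeps all degrees at most three. A node of degree at most two can be contracted with any neighbour. So we end with a single node or with a cubic multigraph. A cubic multigraph on $p$ nodes has cycle rank $p/2+1$, so at most $2(m+|Y|)+1$ nodes remain.

At any stage, a current node corresponds to a tree $T$ of contracted edges of $D$, and at most three nodes of $T$ are incident with uncontracted edges. Let $B_T$ be the union of the bags of these nodes, so $|B_T|\le 3w$. Define the piece $P_T=\bigcup_{x\in V(T)}G[\beta(x)]$. If $v\in V(P_T)\setminus B_T$, then the connected graph $D_v$ meets $T$ and contains none of these nodes, so it is a subtree of $T$. Hence $v$ is neither in another piece nor in $Y$, which shows that $\partial P_T\subseteq B_T$. It also follows that adding $B_T$ to all bags of $T$ gives a tree decomposition of $P_T$ with bags of size at most $4w$.
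\end{proof}

\subsection{Replacement for problems with FII}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Fix a representative, as in Lemma~\ref{lem:rep}, for each of the finitely many classes with labels in $\{1,\dots,4w\}$. Let $c\ge w$ bound their numbers of vertices. The algorithm contains a finite table giving the representative and a shift $d\ge0$ for every such boundaried graph on at most $2c$ vertices.

Follow the sequence of Lemma~\ref{lem:merge}. For each piece $P$ we keep a \emph{stand-in} $P^*$ with at most $c$ vertices. It contains $\partial P$, and its other vertices lie neither in $Y$ nor in another stand-in. The union of all stand-ins, with $Y$ and the current parameter, is always equivalent to the input. Initially $P^*=P$.

Suppose that $P$ and $Q$ are merged, and let $B=\partial(P\cup Q)\subseteq\partial P\cup\partial Q$. The graph $H=P^*\cup Q^*$ has at most $2c$ vertices, contains $B$, and meets $Y$ and the other stand-ins only in $B$. Let $F$ be the union of the other stand-ins and the vertices of $B$. Label $B$ by $1,\dots,|B|$ in both $H$ and $F$. The current graph is $H\oplus F$, and $Y\subseteq V(F)$. We take the representative of $H$ as the stand-in of $P\cup Q$ and subtract its shift from the parameter. By~\eqref{eq:fii}, the answer does not change.

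At the end there are $O(m+|Y|)$ stand-ins, each with at most $c$ vertices.
\end{proof}

\subsection{Reducing the annotated set for CMSO problems}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
Take $\varphi$ as in~\eqref{eq:sol}. Lemma~\ref{lem:merge} gives a $4w$-division of $(G,\emptyset)$ with $O(m)$ pieces. We treat the pieces one at a time, and leave only $O(k^a)$ annotated vertices in the interior of each. Since each piece has at most $4w$ other vertices, this proves the lemma.

Write $G=P\oplus F$, where $P$ is the current piece, $F$ is the union of the others, and $\partial P$ is labelled by $1,\dots,|\partial P|$. By Lemma~\ref{lem:state}, there is a fixed list $(F_1,T_1),\dots,(F_q,T_q)$, with $T_j\subseteq V(F_j)$, that represents every graph with this label set and a chosen vertex set, up to $\sim_\varphi$. Call a set $X$ of annotated interior vertices of $P$ \emph{$j$-good} if
\[
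P\oplus F_j\models\varphi(X\cup T_j).
\]
The graph $P\oplus F_j$ has bounded treewidth. So by Proposition~\ref{prop:alg}(c) we can find, for each $j\le q$ and each $i\le k$, a $j$-good set of size $i$ if one exists. For eq, keep all the sets found. For min keep only the smallest for each $j$, and for max only the largest for each $j$. Remove from $Y$ every interior vertex of $P$ that is in no kept set. This leaves $O(k^a)$ of them.

Shrinking $Y$ creates no new solutions. Conversely, let $T$ be a solution before the change. We may assume $|T|\le k$, since in the max case we can pass to a subset of size $k$. Let $T_F=T\cap V(F)$, and choose $j$ with $(F,T_F)\sim_\varphi(F_j,T_j)$. For a set $X$ of annotated interior vertices of $P$, being $j$-good is then equivalent to $G\models\varphi(X\cup T_F)$. In particular, $T\setminus T_F$ is $j$-good and has size at most $k$. So we kept a $j$-good set $X$ that is no larger (min), of the same size (eq), or no smaller (max). The set $X\cup T_F$ is a solution after the change.
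\end{proof}

\section{Combinatorial results}\label{sec:comb}

We use two facts about a non-empty multigraph $H$ embedded in a surface of Euler genus $g$; see~\cite{MT} for background. First, a forest in $H$ does not separate the surface. Second, Euler's formula gives
\begin{equation}\label{eq:euler}
|V(H)|-|E(H)|+|F(H)|\ge 2-g,
\end{equation}
where $F(H)$ is the set of faces. Both hold whether or not the faces are discs. A \emph{corner} is the angle at a vertex between two consecutive edge ends. Each corner lies in one face.

\subsection{Decomposition lemma for quasi-covered graphs}

\begin{lemma}\label{lem:main}
Let $G$ be embedded in a surface of Euler genus $g$, and let $S\subseteq V(G)$ satisfy $\tw(G\setminus\Rad^r_G(S))\le t$. Then $G$ has a $\bigl((r+3)(t+3),\,|S|+g\bigr)$-decomposition. For fixed $r$, $t$, and $g$, it can be computed in polynomial time from the embedding and $S$.
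\end{lemma}

\begin{proof}
If $S=\emptyset$, a tree decomposition of $G$ will do. Otherwise let $A=\Rad^r_G(S)$, and call a face of $G$ \emph{near} if it is incident with a vertex of $A$.

\head{Triangulating near $S$.}
If a near face is not a disc, draw new edges in it that cut it open into a single disc. Then place a new vertex in each near face and join it to every corner. Loops and parallel edges are allowed. Let $H$ consist of the new vertices and edges together with the boundaries of the near faces. For a face $f$ of $H$, let $G_f$ be the part of $G\cup H$ drawn in the closure of $f$. These graphs together contain all of $G\cup H$.

Every $G_f$ has a tree decomposition $T_f$ with bags of size at most $t+3$. Indeed, if $f$ lies in a near face, then $G_f$ has at most three vertices. Otherwise $f$ is disjoint from all near faces. Its closure then contains nothing new. It also contains no vertex of $A$, since each such vertex has a neighbourhood covered by near faces and $H$. So $G_f$ is a subgraph of $G\setminus A$.

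Every vertex of $H$ is within distance $r+2$ of $S$ in $H$. To see this, note that a shortest radial path from $S$ to a vertex of $A$ uses only near faces, so it gives a path of length at most $r$ in $H$. Each new vertex has a neighbour in $A$, and each other vertex of $H$ has a new neighbour. Let $\Phi$ be a breadth-first search forest of $H$ with root set $S$. It has $|V(H)|-|S|$ edges. Counting a vertex as its own ancestor and descendant, each vertex has at most $r+3$ ancestors.

\head{The decomposition.}
Start with the disjoint union of the trees $T_f$. For each edge $e\in E(H)\setminus E(\Phi)$, let $f$ and $f'$ be the faces on its two sides, possibly equal. Add an edge, the \emph{link} of $e$, between a node of $T_f$ and a node of $T_{f'}$ whose bags both contain the ends of $e$. Call the resulting multigraph $D$. Finally, enlarge each bag by all the ancestors of its vertices in $\Phi$. The bags now have size at most $(r+3)(t+3)$, and every vertex and edge of $G$ lies in one of them.

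\head{The cycle rank.}
Contracting each $T_f$ turns $D$ into the dual of $H$ without the edges dual to $\Phi$. This multigraph is connected, because $\Phi$ does not separate the surface. By~\eqref{eq:euler}, its cycle rank is
\[
|E(H)|-\bigl(|V(H)|-|S|\bigr)-|F(H)|+1\ \le\ |S|+g-1.
\]

\head{Each $D_v$ is connected.}
For $u\in V(G_f)$, let $T_f(u)$ be the subtree of $T_f$ whose bags contained $u$ before the enlargement. A vertex $v\notin V(H)$ belongs to a single $G_f$, and the nodes of $D_v$ are those of $T_f(v)$.

Now let $v\in V(H)$, and let $\Phi_v$ be the subtree of $\Phi$ formed by the descendants of $v$. To a corner of $H$ at a vertex $u$ in a face $f$, assign the tree $T_f(u)$. The nodes of $D_v$ are exactly the nodes of the trees assigned to the corners at vertices of $\Phi_v$. Walk once around $\Phi_v$, along the boundary of a thin disc containing it. This closed tour visits all these corners. Each step from one corner to the next is of one of three kinds.
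\begin{enumerate}
\item It runs beside an edge $uu'$ of $\Phi_v$, inside a face $f$. Then $T_f(u)$ and $T_f(u')$ share a node, since $uu'$ is an edge of $G_f$.
\item It crosses an edge $e\notin E(\Phi)$ at its end $u$, from a face $f$ to a face $f'$. Then the link of $e$ joins $T_f(u)$ to $T_{f'}(u)$.
\item It crosses the edge from $v$ to its parent. This happens at most once.
\end{enumerate}
A closed tour remains connected when one step is dropped. Hence $D_v$ is connected.

Deleting the new vertices from all bags leaves the required decomposition of $G$. The trees $T_f$ are found by Proposition~\ref{prop:alg}(b), and the other steps clearly take polynomial time.
\end{proof}

\subsection{Finding a decomposition}

The algorithm is given neither $S$ nor the embedding that goes with it. We therefore use Lemma~\ref{lem:main} twice: once to show that local search finds a small treewidth modulator, and once on that modulator.

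\begin{proof}[Proof of Lemma~\ref{lem:A}]
Put $t=4(r+3)^2$ and $p=2r(k+1)+1$. Starting from $Z=V(G)$, we maintain a set $Z$ with $\tw(G\setminus Z)\le t$. As long as this property can be kept by deleting $t+1$ vertices from $Z$ and adding at most $t$ vertices, do so. Each round decreases $|Z|$, and takes polynomial time by exhaustive search and Proposition~\ref{prop:alg}(b).

Suppose that $G$ is $(r,k)$-quasi-covered. By Lemmata~\ref{lem:main} and~\ref{lem:merge}, $(G,\emptyset)$ has a $t$-division with at most $p$ pieces. The final set $Z$ has at most $t$ interior vertices in each piece $P$. Otherwise we could delete $t+1$ of them and add $\partial P$, because each component of the remaining graph would be a subgraph of $P$ or of $G\setminus Z$. Together with $|\partial P|\le t$, this gives $|Z|\le2tp$.

So if $|Z|>2tp$, we report that $G$ is not $(r,k)$-quasi-covered. Otherwise we embed $G$ by Proposition~\ref{prop:alg}(a) and apply Lemma~\ref{lem:main} to $Z$ with radius $0$, noting that $\Rad^0_G(Z)=Z$. The result is a $\bigl(3(t+3),\,2tp+r\bigr)$-decomposition of $G$.
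\end{proof}

\section{Concluding Remarks and Further Directions}

\head{Staying in the class.}
A replacement may raise the genus. This does not affect the proof, since the decomposition is computed before any replacement. If the kernel of Theorem~\ref{thm:ann} or~\ref{thm:fii} is to output a graph in $\Gr$, take a CMSO sentence $\gamma$ defining $\Gr$; one exists because $\Gr$ has finitely many excluded minors~\cite{Mohar}. Then refine $\equiv_\Pi$ by $\sim_\gamma$. The proofs of Lemmata~\ref{lem:rep} and~\ref{lem:B} apply unchanged to the refined classes.

\head{What is not improved.}
As in~\cite{meta}, the table of representatives is only shown to exist. The size bounds in Theorem~\ref{thm:ann} are also those of~\cite{meta}. In our proof the extra factor $k^a$ comes entirely from Lemma~\ref{lem:C}, which treats each piece as if it might contain the whole solution. Can it be lowered by treating the pieces together?

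\begin{thebibliography}{99}\small

\bibitem{AF} K.~Abrahamson and M.~Fellows. Finite automata, bounded treewidth and well-quasiordering. In \emph{Graph Structure Theory}, Contemp. Math. 147, AMS, 1993.

\bibitem{AFN} J.~Alber, M.~Fellows, and R.~Niedermeier. Polynomial-time data reduction for dominating set. \emph{J. ACM} 51, 2004.

\bibitem{ALS} S.~Arnborg, J.~Lagergren, and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J. Algorithms} 12, 1991.

\bibitem{BHJK} C.~Bertram, D.~Haun, M.~V. Jensen, and T.~Korhonen. Dynamic meta-kernelization. arXiv:2511.03461.

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{meta} H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos. (Meta) Kernelization. \emph{J. ACM} 63(5), 2016. We refer to the version of arXiv:0904.0727 dated September 2013.

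\bibitem{BF} H.~L. Bodlaender and B.~van Antwerpen-de Fluiter. Reduction algorithms for graphs of small treewidth. \emph{Inform. and Comput.} 167, 2001.

\bibitem{BPT} R.~B. Borie, R.~G. Parker, and C.~A. Tovey. Automatic generation of linear-time algorithms from predicate calculus descriptions of problems on recursively constructed graph families. \emph{Algorithmica} 7, 1992.

\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85, 1990.

\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28, 2008.

\bibitem{DJKK} R.~Diestel, R.~W. Jacobs, P.~Knappe, and J.~Kurkofka. Canonical graph decompositions via coverings. arXiv:2207.04855.

\bibitem{DK} R.~Diestel and D.~K\"uhn. Graph minor hierarchies. \emph{Discrete Appl. Math.} 145, 2005.

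\bibitem{Epp} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.

\bibitem{FGT} F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos. Contraction obstructions for treewidth. \emph{J. Combin. Theory Ser. B} 101, 2011.

\bibitem{FLST} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and D.~M. Thilikos. Bidimensionality and kernels. \emph{SIAM J. Comput.} 49, 2020. arXiv:1606.05689.

\bibitem{Gaj} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak, F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar. Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. System Sci.} 84, 2017.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.

\bibitem{Kim} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. \emph{ACM Trans. Algorithms} 12(2), 2016.

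\bibitem{KST} E.~J. Kim, M.~Serna, and D.~M. Thilikos. Data-compression for parametrized counting problems on sparse graphs. arXiv:1809.08160.

\bibitem{LZ} H.~Le and B.~Zheng. Local search is a PTAS for feedback vertex set in minor-free graphs. arXiv:1804.06428.

\bibitem{MP} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. arXiv:1504.05476.

\bibitem{Mohar} B.~Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. \emph{SIAM J. Discrete Math.} 12, 1999.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. III. Planar tree-width. \emph{J. Combin. Theory Ser. B} 36, 1984.

\end{thebibliography}

\end{document}
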